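\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Coker}}
\newcommand{\Pro}{\operatorname{Pro}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\scrO}{\mathscr{O}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\frkm}{\mathfrak{m}}
\newcommand{\frkn}{\mathfrak{n}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\ab}{\mathrm{ab}}
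\newcommand{\red}{\mathrm{red}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\Nori}{\mathrm{N}}
\newcommand{\units}[1]{\underline{#1}^{\times}}

\begin{document}

\title[Finite abelian torsors by gluing]{Class field theory for finite abelian torsors by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{geometric class field theory, generalized Jacobians, fundamental group schemes}
\subjclass{14H30, 14H40, 14L15}

\begin{abstract}
Cais and Otabe proved that torsors under a finite abelian group scheme over a smooth curve come from isogenies onto generalized Jacobians, and deduced a formula for the abelianized Nori fundamental group scheme of the curve. We give a short proof which treats all finite abelian group schemes, and both affine and projective curves, at once. The isogeny is constructed explicitly, by gluing normal bases over two open sets with the help of Rosenlicht's universal property. Neither the class field theory of \'etale coverings nor any duality theorem for Jacobians is used.
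\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth, projective, connected curve over an algebraically closed field $k$, let $S\subset X(k)$ be a finite set, possibly empty, and put $U:=X\setminus S$. The geometric class field theory of Lang and Rosenlicht \cite{Serre} obtains every abelian \'etale covering of $U$ from an isogeny onto a generalized Jacobian $J_{X,\frkm}$. In terms of the Serre--Oort fundamental group $\varpi_1$, whose definition is recalled in \S\ref{sec:pi}, it reads
\begin{equation}\label{eq:classical}
\pi_1^{\et}(U)^{\ab}\simeq\varprojlim_{\frkm}\varpi_1(J_{X,\frkm})(k),
\end{equation}
where $\frkm$ runs over the effective divisors with support contained in $S$; cf.\ \cite[\S5.2]{Serre61}. In positive characteristic, \'etale coverings account for only part of Nori's fundamental group scheme $\pi^{\Nori}(U)$. Cais and Otabe showed that the generalized Jacobians account for the whole of its abelianization:

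\begin{thm}(\cite[Theorem 1.1]{CO})\label{thm:main}
The profinite group schemes $\pi^{\Nori}(U)^{\ab}$ and $\varprojlim_{\frkm}\varpi_1(J_{X,\frkm})$ are isomorphic, by an isomorphism which induces \eqref{eq:classical} on $k$-points.
\end{thm}

This is a formal consequence of the following classification, in which $\varphi_{\frkm}\colon U\to J_{X,\frkm}$ is the Albanese map attached to a base point $x_0\in U(k)$.

\begin{thm}(\cite[Theorem 1.3]{CO}; cf.\ Theorem \ref{thm:CFT})\label{thm:intro-CFT}
Let $G$ be a finite abelian $k$-group scheme. Every fppf $G$-torsor over $U$ is isomorphic to $\varphi_{\frkm}^*J'$ for some $\frkm$ with support contained in $S$ and some extension $0\to G\to J'\to J_{X,\frkm}\to0$ of commutative group schemes. For a given $\frkm$, the torsor determines the extension up to isomorphism.
\end{thm}

The purpose of this paper is to give a simpler proof of these two theorems. Here is the idea. By Rosenlicht's theorem, a pointed map from $U$ to a commutative algebraic group factors through some $J_{X,\frkm}$. So a $G$-torsor $P$ comes from an isogeny as soon as it has a $G$-equivariant map to \emph{some} commutative algebraic group $E\supseteq G$. Normal bases give such maps over two open sets $U_1,U_2$ covering $U$, with values in the unit group $H$ of the group algebra of $G$. Write $J_1,J_2,J_{12}$ for generalized Jacobians of $U_1,U_2,U_1\cap U_2$ with large moduli. The difference of the two maps defines a homomorphism $J_{12}\to H$, and after adding the Albanese maps of $U_1$ and $U_2$ they glue to a map from $P$ to
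\[
E=(H\times J_1\times J_2)/J_{12}.
\]
The one thing to check is that $G\to E$ is injective, and this holds because the kernel of $J_{12}\to J_1\times J_2$ is smooth and connected. We carry this out in \S\ref{sec:torsors}, and deduce Theorem \ref{thm:main} in \S\ref{sec:pi}.

The proof in \cite[\S2]{CO} splits $G$ into three factors and has four cases. For \'etale $G$ it quotes classical geometric class field theory. For connected $G$ and $S=\emptyset$ it uses the autoduality of the Jacobian. For $G=\mu_{p^n}$ and $S\ne\emptyset$ it counts both sides, by means of a $p$-rank formula and the vanishing of an $\Ext^2$ group. For local-local $G$ and $S\neq\emptyset$ it applies Rosenlicht's theorem as above, with $E$ unipotent. Yamashiro \cite{Yam} has recently proved much more general results, over arbitrary fields and for commutative group schemes locally of finite type. He also embeds an affine $G$ in the unit group of a finite algebra. Already for $U=X$, however, he handles that unit group by invoking the Cartier self-duality of the Picard stack from Campbell--Hayash \cite{CH}; see \cite[Lemma 4.2, Proposition 4.3]{Yam}.

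The proof below has no cases, and the construction of $E$ takes the place of the classical theory, the duality theorems and the counting. All it needs about generalized Jacobians is their description as extensions of the Jacobian and their universal property, both of which are also used in \cite{CO} and \cite{Yam}. In particular, \eqref{eq:classical} is reproved along the way.

\begin{rem}
Several of the ingredients are old.
\begin{enumerate}
\item The closest model for the argument is Serre's treatment of \'etale coverings. The use of normal bases and of the unit group of the group algebra comes from \cite[VI, \S2, No.\,8]{Serre}; for finite group schemes, see \cite[\S2.2]{Beg} and \cite{Tsuno}. The comparison of two generalized Jacobians through a third which dominates both comes from the construction of the conductor in \cite[VI, \S2, No.\,12]{Serre}.
\item The plan of reducing to Rosenlicht's theorem by effacing cohomology classes is due to Deligne \cite[Appendix]{BE}. According to \cite[\S1]{CO}, his sketch works with $\delta$-functors in two variables and leaves some details open. Proposition \ref{prop:glue} below is an explicit effacement in the coefficient group alone, and it is the contribution of this paper.
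\end{enumerate}
\end{rem}

\section*{Notation and conventions}

\begin{itemize}[leftmargin=*]
\item The field $k$ is algebraically closed, of any characteristic. Commutative group schemes of finite type over $k$ are called \emph{$k$-groups}; they may be disconnected or non-reduced. They form an abelian category $\calC$, in which kernels, images and quotients agree with those of fppf sheaves. Torsors are taken in the fppf topology.

\item A quotient of a smooth connected $k$-group is smooth and connected. A morphism from a reduced connected $k$-scheme to a finite one is constant, so
\[
\Hom(N,G)=0\quad\text{if $N$ is smooth and connected and $G$ is finite.}
\]

\item For a finite-dimensional commutative $k$-algebra $A$, we write $\units{A}$ for the $k$-group $R\mapsto(A\otimes_kR)^\times$. It is the open subscheme of the affine space underlying $A$ on which the norm is invertible.

\item We fix $x_0\in U(k)$. A morphism $f$ from a neighborhood of $x_0$ to a $k$-group is \emph{pointed} if $f(x_0)=0$. A \emph{modulus} is an effective divisor on $X$, possibly zero, whose support avoids $x_0$.
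\end{itemize}

\section{Finite abelian torsors and generalized Jacobians}\label{sec:torsors}

For a modulus $\frkm$, the generalized Jacobian $J_{X,\frkm}$ is a smooth connected $k$-group, equal to the Jacobian $J_X$ when $\frkm=0$. It comes with the pointed morphism
\[
\varphi_{\frkm}\colon X\setminus\Supp(\frkm)\longrightarrow J_{X,\frkm},\qquad x\longmapsto[x-x_0].
\]
The image of $\varphi_{\frkm}$ generates $J_{X,\frkm}(k)$, so a homomorphism out of $J_{X,\frkm}$ is determined by its composite with $\varphi_{\frkm}$. For $\frkm\le\frkn$ there is a surjective \emph{transition map} $r\colon J_{X,\frkn}\to J_{X,\frkm}$ with $r\varphi_{\frkn}=\varphi_{\frkm}$. We use two standard facts.

\begin{enumerate}[label=(\Alph*)]
\item\label{A} \emph{Structure} \cite[V, \S3]{Serre}. Let $A_{\frkm}$ be the coordinate ring of the finite subscheme $\frkm\subset X$. There is an exact sequence of $k$-groups
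\[
\G_m\longrightarrow\units{A_{\frkm}}\xrightarrow{~\lambda_{\frkm}~}J_{X,\frkm}\longrightarrow J_X\longrightarrow0,
\]
whose first map is given by the scalars. For $\frkm\le\frkn$, these sequences are compatible with the restriction $A_{\frkn}\to A_{\frkm}$ and the transition map.

\item\label{B} \emph{Rosenlicht's universal property} (\cite{Ros}; \cite[III, \S1, Theorem 1 and V, \S2, Theorem 2]{Serre}). Let $V\subseteq X$ be an open neighborhood of $x_0$, and $f\colon V\to H$ a pointed morphism to a $k$-group. For every sufficiently large modulus $\frkm$ with support $X\setminus V$, there is a homomorphism $\theta\colon J_{X,\frkm}\to H$ with $f=\theta\varphi_{\frkm}$.
\end{enumerate}

The references state \ref{B} for smooth connected $H$. This is no restriction: $V$ is reduced and connected, so $f$ factors through the smooth connected subgroup $H^0_{\red}$. When $V=X$, we have $\frkm=0$ and \ref{B} is the Albanese property of $J_X$.

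Fix a finite $k$-group $G$. An extension of $J_{X,\frkm}$ by $G$ is in particular a $G$-torsor over $J_{X,\frkm}$. For $\Supp(\frkm)\subseteq S$ we therefore have homomorphisms
\[
\varphi_{\frkm}^*\colon\Ext^1(J_{X,\frkm},G)\longrightarrow H^1_{\fppf}(U,G),
\]
which are natural in $G$ and compatible with the transition maps. Theorem \ref{thm:intro-CFT} can be restated as follows.

\begin{thm}\label{thm:CFT}
Each $\varphi_{\frkm}^*$ is injective, and together they induce an isomorphism
\[
\varinjlim_{\Supp(\frkm)\subseteq S}\Ext^1(J_{X,\frkm},G)\xrightarrow{~\simeq~}H^1_{\fppf}(U,G).
\]
\end{thm}

We need two lemmas.

\begin{lem}\label{lem:kernel}
Let $\frkm_1,\frkm_2\le\frkn$ be moduli, with transition maps $r_i\colon J_{X,\frkn}\to J_{X,\frkm_i}$. Then the $k$-group $N:=\Ker(r_1)\cap\Ker(r_2)$ is smooth and connected. In particular, $\Hom(N,G)=0$.
\end{lem}

\begin{proof}
Since $N$ maps to zero in $J_X$, it is a quotient of $\lambda_{\frkn}^{-1}(N)$ by \ref{A}. By \ref{A} for $\frkm_1$ and $\frkm_2$, a unit of $A_{\frkn}\otimes R$ is an $R$-point of $\lambda_{\frkn}^{-1}(N)$ exactly when its image in $A_{\frkm_i}\otimes R$ lies in $R\cdot1$ for $i=1,2$. Thus $\lambda_{\frkn}^{-1}(N)$ is the scheme-theoretic intersection of $\units{A_{\frkn}}$ with the linear subspace
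\[
\Ker\bigl(A_{\frkn}\longrightarrow (A_{\frkm_1}/k\cdot1)\oplus(A_{\frkm_2}/k\cdot1)\bigr).
\]
It is therefore a nonempty open subscheme of an affine space. Hence it is smooth and connected, and so is its quotient $N$.
\end{proof}

The second lemma is a form of the normal basis theorem. Whenever $G$ is a subgroup of a $k$-group, we let it act on that group by translation.

\begin{lem}\label{lem:normal}
There is an embedding of $k$-groups $G\hookrightarrow H$ with the following property. For every $G$-torsor $P\to U$ and every finite set $T\subset U(k)$, there are an open neighborhood $V\subseteq U$ of $T$ and a $G$-equivariant morphism $P|_V\to H$.
\end{lem}

\begin{proof}
Let $G^D=\Spec A$ be the Cartier dual of $G$, and put $H:=\units{A}$. An $R$-point of $G$ is a character of $G^D_R$, and hence a unit of $A\otimes R$. This embeds $G$ in $H$.

The group $H$ is the sheaf of automorphisms of the free $A\otimes\scrO$-module of rank one. By descent, the induced $H$-torsor $P\times^GH$ therefore corresponds to a line bundle $\scrL$ on $U\times G^D$, and its sections over an open set $V$ are the trivializations of $\scrL$ over $V\times G^D$. The finitely many points of $T\times G^D$ lie in an affine open set, and an invertible module over a semilocal ring is free. So $\scrL$ is trivial on a neighborhood of $T\times G^D$. As the projection $U\times G^D\to U$ is closed, this neighborhood contains $V\times G^D$ for some open $V\supseteq T$. The required morphism is the composite
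\[
P|_V\longrightarrow(P\times^GH)|_V\simeq V\times H\longrightarrow H.\qedhere
\]
\end{proof}

We come to the main step.

\begin{prop}\label{prop:glue}
Let $\pi\colon P\to U$ be a $G$-torsor, and let $p_0\in P(k)$ lie over $x_0$. There are an embedding of $k$-groups $G\hookrightarrow E$ and a $G$-equivariant morphism $e\colon P\to E$ with $e(p_0)=0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:normal} to $\{x_0\}$ to get an open set $U_1$, and then to the finite set $\{x_0\}\cup(U\setminus U_1)$ to get an open set $U_2$. Then $U=U_1\cup U_2$, the point $x_0$ lies in $U_{12}:=U_1\cap U_2$, and we have equivariant morphisms $e_i\colon P|_{U_i}\to H$. After a translation, $e_i(p_0)=0$. Let $q\colon H\to H/G$ be the quotient map. The morphisms $qe_i$ and $e_1-e_2$ are $G$-invariant, so they descend to pointed morphisms
\[
f_i\colon U_i\to H/G,\qquad h\colon U_{12}\to H,\qquad\text{with}\quad qh=f_1-f_2\ \text{ on } U_{12}.
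\]

For $\alpha\in\{1,2,12\}$, let $\varphi_\alpha\colon U_\alpha\to J_\alpha$ be the Albanese map for the modulus $d\sum_{x\in X\setminus U_\alpha}x$, and let $r_i\colon J_{12}\to J_i$ be the transition maps. By \ref{B}, we can take the integer $d$ so large that $f_i=\theta_i\varphi_i$ and $h=\eta\varphi_{12}$ for homomorphisms $\theta_i\colon J_i\to H/G$ and $\eta\colon J_{12}\to H$. Then
\begin{equation}\label{eq:cocycle}
q\eta=\theta_1r_1-\theta_2r_2,
\end{equation}
since the two sides agree after composition with $\varphi_{12}$. Define
\[
E:=\Cok\bigl((\eta,r_1,-r_2)\colon J_{12}\longrightarrow H\times J_1\times J_2\bigr).
\]
The kernel of the natural map $H\to E$ is $\eta(N)$, where $N=\Ker(r_1)\cap\Ker(r_2)$. By \eqref{eq:cocycle}, $\eta$ maps $N$ into $\Ker(q)=G$, so $\eta(N)=0$ by Lemma \ref{lem:kernel}. Thus $G\subseteq H\subseteq E$.

Now consider the $G$-equivariant morphisms
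\[
(e_1,\varphi_1\pi,0)\colon P|_{U_1}\to H\times J_1\times J_2,\qquad
(e_2,0,\varphi_2\pi)\colon P|_{U_2}\to H\times J_1\times J_2.
\]
Both vanish at $p_0$. Over $U_{12}$ their difference is
\[
(h,\varphi_1,-\varphi_2)\circ\pi=(\eta,r_1,-r_2)\circ\varphi_{12}\circ\pi,
\]
which becomes zero in $E$. Their composites with the projection to $E$ therefore glue to the required morphism $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CFT}]
Let $\pi\colon P\to U$ be a $G$-torsor. Since $k$ is algebraically closed, there is a point $p_0\in P(k)$ over $x_0$. The morphism $e\colon P\to E$ of Proposition \ref{prop:glue} induces a pointed morphism $f\colon U\to E/G$. The map $(\pi,e)\colon P\to U\times_{E/G}E$ is a morphism of $G$-torsors, hence an isomorphism. By \ref{B}, we have $f=\theta\varphi_{\frkm}$ for a modulus $\frkm$ with support $S$ and a homomorphism $\theta\colon J_{X,\frkm}\to E/G$. Then $J':=J_{X,\frkm}\times_{E/G}E$ is an extension of $J_{X,\frkm}$ by $G$, and $P\simeq\varphi_{\frkm}^*J'$. This proves surjectivity.

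For injectivity we start as in \cite[Lemma 2.2]{CO} and \cite[Corollary 2.3]{Yam}. Let $\Supp(\frkm)\subseteq S$, and let $0\to G\to J'\xrightarrow{\rho}J_{X,\frkm}\to0$ be an extension whose pullback to $U$ is a trivial torsor. Then $\varphi_{\frkm}|_U$ lifts to a morphism $s\colon U\to J'$, which we make pointed by subtracting $s(x_0)\in G(k)$. By \ref{B}, we have $s=\theta\varphi_{\frkn}$ for a modulus $\frkn\ge\frkm$ with support $S$ and a homomorphism $\theta\colon J_{X,\frkn}\to J'$. Since $\rho\theta\varphi_{\frkn}=\varphi_{\frkm}$, the composite $\rho\theta$ is the transition map $r$. So $\theta$ maps $\Ker(r)$ into $G$, and Lemma \ref{lem:kernel} with $\frkm_1=\frkm_2=\frkm$ shows that $\theta$ vanishes on $\Ker(r)$. Hence $\theta=\sigma r$ for a homomorphism $\sigma\colon J_{X,\frkm}\to J'$. As $\rho\sigma r=r$ and $r$ is surjective, $\sigma$ splits the extension.
\end{proof}

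\section{The abelianized fundamental group scheme}\label{sec:pi}

It remains to translate Theorem \ref{thm:CFT} into a statement on fundamental groups. This step is formal, and follows the same lines as \cite[\S4]{CO}.

Let $\calF\subset\calC$ be the category of finite $k$-groups, so that $\Pro(\calF)$ is the category of commutative profinite group schemes. We recall the setting of \cite[II, \S7]{Oort}; see also \cite[\S1, \S2.1]{Brion}. The category $\Pro(\calC)$ is abelian, has enough projectives, and contains $\calC$ and $\Pro(\calF)$ as Serre subcategories. In particular, $\Ext^1$ between two $k$-groups is the same in $\calC$ and in $\Pro(\calC)$. For $G\in\calC$, the functor $\Hom(-,G)$ turns filtered inverse limits into direct limits. The inclusion of $\Pro(\calF)$ has a left adjoint $\varpi_0\colon\Pro(\calC)\to\Pro(\calF)$, the largest profinite quotient. The \emph{Serre--Oort fundamental group} $\varpi_1$ is the first left derived functor of $\varpi_0$.

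The following lemma is well known (cf.\ \cite[Corollary 2.7]{Brion}, \cite[Lemma 4.2]{CO}). We include a proof.

\begin{lem}\label{lem:varpi}
Let $J$ be a smooth connected $k$-group and $G$ a finite $k$-group. Sending an extension to its connecting homomorphism $\varpi_1(J)\to\varpi_0(G)=G$ gives a bijection
\[
\Ext^1(J,G)\xrightarrow{~\simeq~}\Hom(\varpi_1(J),G),
\]
natural in $J$ and $G$.
\end{lem}

\begin{proof}
Naturality is that of connecting homomorphisms. Choose an exact sequence $0\to K\to Q\to J\to0$ in $\Pro(\calC)$ with $Q$ projective. Pushout identifies $\Ext^1(J,G)$ with the cokernel of $\Hom(Q,G)\to\Hom(K,G)$. Since $\varpi_1(Q)=0$ and $\varpi_0(J)=0$, we also have an exact sequence
\[
0\longrightarrow\varpi_1(J)\xrightarrow{~\partial~}\varpi_0(K)\longrightarrow\varpi_0(Q)\longrightarrow0.
\]
It splits, because $\Hom(\varpi_0(Q),-)=\Hom(Q,-)$ is exact on $\Pro(\calF)$. Applying $\Hom(-,G)$, we see that $u\mapsto\varpi_0(u)\circ\partial$ identifies the same cokernel with $\Hom(\varpi_1(J),G)$. Finally, $\varpi_0(u)\circ\partial$ is the connecting homomorphism of the pushout along $u\colon K\to G$.
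\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a finite $k$-group. By the defining property of the fundamental group scheme \cite[Chapter II]{Nori}, homomorphisms $\pi^{\Nori}(U,x_0)\to G$ correspond to isomorphism classes of $G$-torsors over $U$ equipped with a $k$-point above $x_0$. Every $G$-torsor has such a point. Any two such points differ by an element of $G(k)$, which acts as an automorphism of the torsor because $G$ is commutative. Hence $\Hom(\pi^{\Nori}(U)^{\ab},G)=H^1_{\fppf}(U,G)$.

Put $\Pi:=\varprojlim_{\frkm}\varpi_1(J_{X,\frkm})$. Lemma \ref{lem:varpi} and Theorem \ref{thm:CFT} give bijections
\begin{align*}
\Hom(\Pi,G)&=\varinjlim_{\frkm}\Hom(\varpi_1(J_{X,\frkm}),G)\simeq\varinjlim_{\frkm}\Ext^1(J_{X,\frkm},G)\\
&\simeq H^1_{\fppf}(U,G)=\Hom(\pi^{\Nori}(U)^{\ab},G),
\end{align*}
natural in $G$. Thus $\Pi$ and $\pi^{\Nori}(U)^{\ab}$ pro-represent the same functor on $\calF$, and these bijections are induced by a unique isomorphism $\pi^{\Nori}(U)^{\ab}\xrightarrow{\simeq}\Pi$.

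To identify it on $k$-points, take $G$ constant. A homomorphism from a profinite group scheme to $G$ is then the same as a continuous homomorphism on $k$-points. Moreover, $H^1_{\fppf}(U,G)=\Hom_{\rm cont}(\pi_1^{\et}(U)^{\ab},G(k))$. So on $k$-points we obtain the isomorphism $\pi_1^{\et}(U)^{\ab}\simeq\Pi(k)$ which is dual to the pullback of \'etale isogenies along the maps $\varphi_{\frkm}$. This is \eqref{eq:classical}.
\end{proof}

\end{document}
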